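# Gaffney's inequality beyond almost convexity: a sharp curvature threshold and $L^p$ estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrea, Taylor and Vasy proved that the form domain of the Hodge Laplacian lies in $H^1$ on almost convex domains. Locally these are epigraphs of Lipschitz functions $\varphi$ with $\partial^2\varphi\ge -C$. We show that in degree $k$ it suffices that the distribution $\partial^2\varphi$, acting on $k$-forms, be bounded below by $-\kappa\sqrt{-\Delta}$ with $\kappa<2(\sqrt{1+L^2}-L)$, where $L$ is the Lipschitz constant. For $C^1$ domains the threshold is $2$, and it is sharp in every dimension and every nontrivial degree. When $\kappa$ can be taken arbitrarily small in degree one, we also prove $W^{1,p}$ regularity for $1<p\le2$ and the $L^p$ Hodge decomposition for $1<p<\infty$.

## 1. Introduction

### Setting

Let $M$ be a smooth compact oriented manifold of dimension $n\ge2$, and put $m=n-1$. Let $\Omega\subset M$ be a domain which, near each boundary point, has the form $\{x_n>\varphi(x')\}$ in some chart, with $\varphi$ Lipschitz. Charts are smooth, except in Theorem B. The metric $g$ is always comparable to a smooth metric.

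For $1<p<\infty$, let $W^p_d$ be the space of forms $u\in L^p(\Omega)$ with $du\in L^p$. Let $W^p_\delta$ consist of those $u\in L^p$ for which some $\delta u\in L^p$ satisfies
$$(u,d\phi)=(\delta u,\phi)\qquad\text{for all }\phi\in W^{p'}_d .$$
This includes the absolute boundary condition $\nu\vee u=0$. It suffices to test with forms for which $\phi$ and $d\phi$ are bounded, since these are dense in $W_d^{p'}$ (localize, translate, mollify). Put
$$X^p=W^p_d\cap W^p_\delta,\qquad D=d+\delta,\qquad c(\xi)u=\xi\wedge u-\xi\vee u .$$

Unmarked norms are $L^2$ norms. It is standard that $D$ is self-adjoint with domain $X^2$, and that $\|Du\|^2=\|du\|^2+\|\delta u\|^2$. Thus $X^2$ is the form domain of the absolute Hodge Laplacian. For real $\xi$, the map $c(\xi)$ is skew and $|c(\xi)u|=|\xi||u|$.

We study the property

**(G$_k$)** Every $k$-form $u\in X^2$ lies in $H^1(\Omega)$, and $\|u\|_{H^1}\le C(\|Du\|+\|u\|)$.

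It always holds for $k=0,n$. The Hodge star transfers all results below to the relative boundary condition.

### Previous results

* Gaffney and Friedrichs proved (G$_k$) for smooth domains. Mitrea [M] treated convex domains and a degree-dependent convexity condition. Mitrea, Taylor and Vasy [MTV, Theorem 4.1] proved (G$_k$) for all $k$ on almost convex domains with $C^2$ metrics.
* For $n=3$, Filonov and Prokhorov [FP] allowed $W^{1,3}$ coefficients and local $W^{2,3}\cap W^{1,\infty}$ images of convex domains. They observed that the form-smallness condition defined below is enough. Filonov gave a $C^{1,1/2}$ domain on which (G$_1$) fails; see [FP, §1].
* For scalar problems, second-order regularity is known when the boundary has small Sobolev multiplier norm [MS, Ch. 14]. It is also known when the curvature is small in a Lorentz or capacitary sense [CM]. Miao and Peng [MP] recently treated the Stokes system under semiconvexity and, separately, under the Lorentz condition.
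* On convex domains, scalar $W^{2,p}$ estimates hold for $1<p\le2$ [A, F, AJ], and the Helmholtz decomposition of vector fields holds for $1<p<\infty$ [GS]. On general Lipschitz domains, the Hodge decomposition in all degrees holds for $p$ in an interval around $2$ [MM].

### New results

For functions on $\mathbb R^m$ write $[v]=\|(-\Delta)^{1/4}v\|$. Let $B_r\subset\mathbb R^n$ and $B_r'\subset\mathbb R^m$ be the balls centred at $0$.

Suppose $g$ is Lipschitz. A graph chart at $x_0\in\partial\Omega$ is *normalized* if $x_0=0$ and $g(0)=I$. Every graph chart can be normalized by an affine map preserving the vertical direction. Call a form *horizontal* if it involves only $dx^1,\dots,dx^m$. For real horizontal $k$-forms $a\in C_c^\infty(B_r')$, set
$$\mathcal K_k(a)=\sum_{i,j\le m}\big\langle \partial_i\partial_j\varphi,\ \langle dx^i\vee a,dx^j\vee a\rangle_g\big\rangle .$$
Here $g$ is evaluated at $(x',\varphi(x'))$, and $\langle\partial_i\partial_j\varphi,f\rangle=-\int\partial_i\varphi\,\partial_jf$. Define
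$$\kappa_k=\lim_{r\to0}\ \sup\{-\mathcal K_k(a):a\in C_c^\infty(B_r'),\ [a]\le1\},\qquad L=\lim_{r\to0}\operatorname{Lip}(\varphi|_{B'_r}).$$
Write $\kappa(\varphi)$ for $\kappa_1$ computed with the Euclidean metric. These numbers impose no upper bound on the curvature, and the curvature need not be a measure.

**Theorem A.** *Let $g$ be Lipschitz and $1\le k\le n-1$.*

1. *Suppose $x_0\in\partial\Omega$ has a normalized chart in which*
$$\kappa_k<2\big(\sqrt{1+L^2}-L\big).\tag{1.1}$$
*Then every $k$-form in $X^2$ is of class $H^1$ near $x_0$. If this holds at every boundary point, then (G$_k$) holds.*
2. *For all such $n$ and $k$, there is a $C^1$ domain in a flat torus, with $L=0$ and $\kappa_k\le2$ at every boundary point, on which (G$_k$) fails.*

**Corollary.** *Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain whose local graph functions are subharmonic on every affine $k$-plane. Then (G$_k$) holds, whatever the Lipschitz constant. In particular, if the graph functions are subharmonic, then $f\in H^1_0(\Omega)$ and $\Delta f\in L^2$ imply $f\in H^2(\Omega)$.*

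The second theorem allows rough metrics and charts. Call $G\ge0$ *form-small* if for each $\varepsilon>0$
$$\|Gf\|\le\varepsilon\|df\|+C_\varepsilon\|f\|\qquad(f\in H^1(\Omega)).$$
For $n\ge3$, every $G\in L^n$ is form-small. A metric is *admissible* if its weak first derivatives in $\Omega$ are form-small. A chart is *admissible* if it is bi-Lipschitz and its weak second derivatives in $\Omega$ are form-small. By the chain rule, such charts preserve $H^1$ forms and admissibility of $g$, and the Levi-Civita connection $\nabla$ transforms as usual.

**Theorem B.** *Let $g$ be admissible. Suppose every boundary point is the centre of an admissible graph chart with $\kappa(\varphi)=0$. Then the following hold in all degrees.*

1. *$X^2\subset H^1$, and for every $\varepsilon>0$,*
$$\|\nabla u\|\le(1+\varepsilon)\|Du\|+C_\varepsilon\|u\|\qquad(u\in X^2).\tag{1.2}$$
2. *For $1<p\le2$ we have $X^p\subset W^{1,p}$, and*
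$$\|u\|_{W^{1,p}}\le C_p(\|Du\|_p+\|u\|_p)\qquad(u\in X^p).$$
3. *For $1<p<\infty$ we have $L^p=dW^p_d\oplus\delta W^p_\delta\oplus\mathcal H$, with bounded projections. Here $\mathcal H$ is the finite-dimensional kernel of $D$ in $X^2$.*

*For each $p>2$, statement 2 fails on some convex polygon.*

Statement B(1) contains [MTV, Theorem 4.1], by Proposition 1(d) below. It also contains the result of [FP], where a coefficient matrix $\mu$ corresponds to $g=(\det\mu)\mu^{-1}$. Theorem A covers domains outside both classes. To my knowledge, B(2) for general forms and B(3) in degrees $2\le k\le n-2$ are new even on convex domains.

I do not claim that (1.1) is necessary, that its constant is optimal for $L>0$, or that it contains the degree-dependent condition of [M].

The main new tool is identity (4.3). It discards part of the classical boundary term and leaves a term that is linear in $\varphi$. Approximation by smooth domains follows the idea of [M]. The $L^p$ argument combines Moser iteration with Shen's real-variable method [S].

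## 2. Domains that satisfy the hypotheses

Recall that $[v]^2=c_m\iint|v(x)-v(y)|^2|x-y|^{-m-1}dx\,dy$. Restricting $y$ to the complement of $B_{2r}'$ gives
$$\|v\|^2\le Cr[v]^2\qquad\text{if }\operatorname{supp}v\subset B_r'.\tag{2.1}$$
Suppose $f(0)=0$ and $f$ has a modulus of continuity $\omega$ with $\int_0^1\omega(t)^2t^{-2}dt<\infty$. For such $v$, the same formula gives
$$[fv]^2\le C\omega(r)^2[v]^2+C\|v\|^2\int_0^{2r}\frac{\omega(t)^2}{t^2}dt=o(1)[v]^2\qquad(r\to0).\tag{2.2}$$

**Proposition 1.**

(a) *$\kappa(\varphi)$ is subadditive in $\varphi$, and $\kappa_k\le k\,\kappa(\varphi)$.*

(b) *If $\partial^2\varphi\ge-\mu I$ for a measure $\mu\ge0$, and $\int|v|^2d\mu\le\beta[v]^2$ for $v$ supported near $0$, then $\kappa(\varphi)\le\beta$. In particular, $\kappa(\varphi)=0$ if $\partial^2\varphi\ge-CI$.*

(c) *If there are constants $c_i$ with $[(\partial_i\varphi-c_i)v]\le\beta[v]$ for $v$ supported near $0$, then $\kappa(\varphi)\le C_m\beta$. In particular, $\kappa(\varphi)=0$ for $\varphi\in C^{1,\alpha}$, $\alpha>1/2$.*

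(d) *The graph functions of an almost convex domain satisfy $\partial^2\varphi\ge-CI$ locally.*

(e) *Theorem B applies to domains that are locally convex in $C^{1,\alpha}$ charts, $1/2<\alpha<1$. These include all $C^{1,\alpha}$ domains with corners.*

*Proof.* (a) Subadditivity is clear. Orthonormalize $dx^1,\dots,dx^m$ by Gram–Schmidt to obtain $\theta^1,\dots,\theta^m$. For increasing multi-indices $J$ of length $k-1$, put $v_J^i=\langle dx^i\vee a,\theta^J\rangle_g$. Then
$$\mathcal K_k(a)=\sum_{J,i,j}\langle\partial_i\partial_j\varphi,v_J^iv_J^j\rangle,$$
and (2.2) gives $\sum_J[v_J]^2\le(k+o(1))[a]^2$. The inequality defining $\kappa(\varphi)$ extends to the Lipschitz fields $v_J$ by mollification.

(b) This follows from the definition and (2.1).

(c) Write the Euclidean form as $-\sum\int(\partial_i\varphi-c_i)\,\partial_j(v^iv^j)$. Then use $|\int f\,\partial_jh|\le[f][h]$ and (2.2).

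(d) Almost convexity provides $C^2$ domains $\Omega_\ell\nearrow\Omega$ whose second fundamental forms in the chart satisfy $II\ge-C$ [MTV, (3.1), (3.4)]. Let $K\ge1$ be a Lipschitz constant for $\varphi$. Fix a small $\rho>0$ and put $\Gamma_s=\{z:s+2K|z'|\le z_n\le\rho\}$.

Suppose $\varphi+\frac A2|x'|^2$ is convex in no neighbourhood of $0$. Then arbitrarily near $0$ there are arcs $\gamma(\tau)=(y+\tau e,q(\tau))$, with $|e|=1$, $q''=-A$ and $|q'|\le K+1$, which leave $\Omega$ but have their endpoints in $\Omega$.

For such an arc, the compact sets $\partial\gamma+\Gamma_0$ and $\gamma+(\Gamma_0\cap\{z_n=\rho\})$ lie in $\Omega$, hence in some $\Omega_\ell$. Decrease $s$ from $\rho$ until $\gamma+\Gamma_s$ first touches $\partial\Omega_\ell$, at a point $P$. Near $P$, the set $\overline{\Omega_\ell}$ contains the cone $P+\Gamma_0$. It also contains a translate of $\gamma$ with $P$ as an interior point.

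The outer unit normal $\nu$ at $P$ therefore satisfies $\nu_n\le-(1+4K^2)^{-1/2}$ and $II(\gamma',\gamma')+\nu\cdot\gamma''\le0$. This bounds $A$ in terms of $C$ and $K$.

(e) Inside $\Omega$, replace the chart by the Whitney extension of its $1$-jet from the complement of $\Omega$. The new map is a local $C^1$ diffeomorphism with the same local image of $\Omega$. Its second derivatives are $O(\operatorname{dist}(\cdot,\partial\Omega)^{\alpha-1})$. This function is form-small, because on vertical lines
$$\int_0^\varepsilon s^{2\alpha-2}|f|^2ds\le C\varepsilon^{2\alpha-1}\|f\|^2_{H^1(0,1)}.\qquad\square$$

*Proof of the Corollary from Theorem A.* For a mollification of $\varphi$, the sum of any $k$ Hessian eigenvalues $\lambda_i$ is nonnegative. In an eigenbasis, the integrand of $\mathcal K_k$ is $\sum_I(\sum_{i\in I}\lambda_i)a_I^2\ge0$. Passing to the limit gives $\kappa_k=0$. For the last claim, apply (G$_{n-1}$) to $*df$. $\square$

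**Example 1.** Let $n=4$, let $K>0$ be arbitrary, and put
$$\varphi=K\Big(2\sqrt{x_1^2+x_2^2}-|x'|-x_1\Big)+x_2 .$$
Then $\Delta\varphi\ge0$, so $\kappa_3=0$ everywhere. The classical boundary term in degree $3$ is the mean curvature. Over $(s,0,0)$, $s>0$, it equals $-K/(2\sqrt2\,s)$. So it is negative at the scale-critical rate, with an arbitrarily large constant.

**Example 2.** Let $n\ge3$ and $\varphi=|x_1|-\sum_jc_j|x'-y_j|$. Here the $y_j$ are distinct and dense in $\{x_1\neq0\}$, and $c_j>0$. Hardy's inequality $\int|v|^2/|x'|\le C[v]^2$ and Proposition 1 give (1.1) at every point and in all degrees, provided $\sum c_j$ is small.

The edge excludes the multiplier and Lorentz conditions. The re-entrant cones exclude admissible images of convex domains. Indeed, testing form-smallness on cutoff functions shows that blow-ups of admissible charts are linear, so such images have convex tangent cones.

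## 3. Approximation

Statements A(1) and B(1) are local. We work in the given chart, extend $\varphi$ from a small ball without increasing its Lipschitz constant, and cut off $g$. So in Sections 3–5 we may assume that
$$\Omega=\{x_n>\varphi(x')\}\subset\mathbb R^n,\qquad\varphi(0)=0,$$
and that $g=I$ outside a compact set. We now write $L$ for the global Lipschitz constant of $\varphi$. It can be taken arbitrarily close to the limit defined in Section 1.

Let $\eta_t\ge0$ be a standard mollifier supported in $B'_t$. Put
$$\varphi_t=\eta_t*\varphi+(L+1)t,\qquad\Omega_t=\{x_n>\varphi_t(x')\}.$$
Then $\varphi_t$ is $L$-Lipschitz, $t\le\varphi_t-\varphi\le(2L+1)t$, and $|\partial^2\varphi_t|\le C/t$.

Let $g_t$ be the mollification of $g$ at scale $t/(2+2L)$. On $\overline{\Omega_t}$ it is smooth and uses only values of $g$ in $\Omega$. A subscript $t$ on operators and norms refers to $(\Omega_t,g_t)$.

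Let $Y_{t,r}$ be the space of real smooth $k$-forms on $\overline{\Omega_t}$ that are supported in $B_r$ and satisfy $\nu\vee u=0$ for $g_t$.

**Lemma 2.** *Let $u\in X^2$ be a real $k$-form supported in $B_{r/2}$. There are $z_t\in Y_{t,r}$ such that $z_t\to u$ and $D_tz_t\to Du$ in $L^2(\Omega)$ as $t\to0$, after extension by zero.*

*Proof.* Put $u_t=(D_t+i)^{-1}\big((D+i)u|_{\Omega_t}\big)$. Then
$$\|u_t\|_t^2+\|du_t\|_t^2+\|\delta_tu_t\|_t^2=\|(D+i)u\|_t^2\longrightarrow\|u\|^2+\|du\|^2+\|\delta u\|^2.\tag{3.1}$$
Let $(w,\alpha,\beta)$ be a weak limit point of $(u_t,du_t,\delta_tu_t)$. Every compact subset of $\Omega$ eventually lies in $\Omega_t$, so $dw=\alpha$.

For $\phi\in W^2_d(\Omega)$ we have $(u_t,d\phi)_t=(\delta_tu_t,\phi)_t$. Since $g_t\to g$ boundedly and almost everywhere, $(w,d\phi)=(\beta,\phi)$. Hence $w\in X^2$ and $(D+i)w=(D+i)u$, so $w=u$. By (3.1), the convergence is strong.

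Take the real degree-$k$ part of $u_t$ and multiply it by a cutoff in $C_c^\infty(B_r)$ equal to $1$ on $B_{r/2}$. By the classical Gaffney–Friedrichs theorem, the result lies in $H^1(\Omega_t)$. It can be approximated in $H^1$ by elements of $Y_{t,r}$, since in a smooth adapted frame the boundary condition says that certain components have zero trace. $\square$

## 4. Proof of Theorem A(1)

### Two identities

For a vector field $V$ put
$$N(V)=\Big(\sum_i\partial_iV^i\Big)^2-\sum_{i,j}\partial_iV^j\,\partial_jV^i .$$
If $V$ is smooth, compactly supported and tangent to $\partial\Omega_t$, then
$$\int_{\Omega_t}N(V)\,dx=\int_{\mathbb R^m}\sum_{i,j\le m}\partial_i\partial_j\varphi_t\,(V^iV^j)(x',\varphi_t(x'))\,dx'.\tag{4.1}$$
To see this, write $N(V)=\operatorname{div}\big(V\operatorname{div}V-(V\cdot\partial)V\big)$. For $\rho=\varphi_t-x_n$ we have $\nu\,dS=\partial\rho\,dx'$. Differentiating $V\cdot\partial\rho=0$ along $V$ gives $-\partial\rho\cdot(V\cdot\partial)V=\partial^2\rho(V,V)$ on the boundary, which proves (4.1).

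Let $D_0$ be the Euclidean operator $d+\delta$, and let $\iota_i$ be contraction with $\partial_i$. For a real $k$-form $u$ and an increasing multi-index $J$ of length $k-1$, define a vector field by $U_J^i=(\iota_iu)_J$. In the Euclidean metric,
$$\sum_J(\operatorname{div}U_J)^2=|\delta u|^2,\qquad|du|^2=|\partial u|^2-\sum_{i,j}\langle\iota_j\partial_iu,\iota_i\partial_ju\rangle .$$
Hence, pointwise,
$$\sum_JN(U_J)=|D_0u|^2-|\partial u|^2.\tag{4.2}$$

Write $u=a+w$, where $w=dx^n\wedge b$ and $a,b$ are horizontal. If $n\in J$, the fields $U_J$ associated with $u$ and $w$ coincide. If $n\notin J$, the field associated with $w$ is $b_Je_n$, and $N(b_Je_n)=0$. Subtract (4.2) for $w$ from (4.2) for $u$, and use $D_0w=D_0u-D_0a$. This gives
$$\boxed{\ |\partial a|^2+|D_0a|^2+\sum_{J\not\ni n}N(U_J)=2\langle D_0a,D_0u\rangle.\ }\tag{4.3}$$

### Two estimates without boundary conditions

Put $\Lambda=L+\sqrt{1+L^2}$.

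**Lemma 3.** *For smooth, compactly supported horizontal forms $a,b$ on $\overline{\Omega_t}$,*
$$[a]^2\le\Lambda\|\partial a\|^2,\qquad[a]^2\le\Lambda\|D_0a\|^2,\tag{4.4}$$
$$\|\partial b\|\le C(L)\,\|D_0(dx^n\wedge b)\|.\tag{4.5}$$
*Here $[a]$ refers to the trace $a(x',\varphi_t(x'))$.*

*Proof.* Let $\partial'$ and $D'$ be the gradient and the operator $d+\delta$ in the variables $x'$. Then
$$|D_0a|^2=|D'a|^2+|\partial_na|^2,\qquad|D_0(dx^n\wedge b)|^2=|D'b|^2+|\partial_nb|^2.$$
Put $\tilde a(x',s)=a(x',s+\varphi_t(x'))$ for $s\ge0$. By Plancherel's theorem, $\|\partial'\tilde a\|=\|D'\tilde a\|$. So the chain rule gives
$$\|\partial'\tilde a\|\le x+Ly,\qquad x=\min(\|\partial'a\|,\|D'a\|),\quad y=\|\partial_na\|.$$
Take the Fourier transform in $x'$ and integrate $-|\xi|\,\partial_s|\widehat{\tilde a}|^2$. This yields
$$[a]^2\le2\|\partial_s\tilde a\|\|\partial'\tilde a\|\le2y(x+Ly)\le\Lambda(x^2+y^2),$$
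which is (4.4). In the same way,
$$\|\partial'b\|\le\|\partial'\tilde b\|+L\|\partial_nb\|\le\|D'b\|+2L\|\partial_nb\|,$$
which gives (4.5). $\square$

### The hypothesis survives mollification

By (1.1), we can choose $\kappa\ge0$ and $r_0>0$ such that $\kappa\Lambda<2$ and $\mathcal K_k(v)\ge-\kappa[v]^2$ on $C_c^\infty(B'_{r_0})$. Let $0<t<r<\min(1,r_0/2)$. Constants below do not depend on $t$ or $r$.

Write $\langle dx^i\vee v,dx^j\vee v\rangle_g=A^{ij}(x')v\cdot v$ on the graph of $\varphi$. The matrices $A^{ij}$ are Lipschitz. The corresponding matrices $A^{ij}_t$ for $g_t$ and $\varphi_t$ satisfy $|A_t^{ij}-A^{ij}|\le Ct$.

Let $v\in C_c^\infty(B_r')$. Apply the hypothesis to the translates of $v$ and average against $\eta_t$:
$$\sum_{i,j}\int\big(\eta_t*(A^{ij}\partial_i\partial_j\varphi)\big)v\cdot v\ge-\kappa[v]^2.$$
The difference $\eta_t*(A^{ij}\partial_i\partial_j\varphi)-A^{ij}\partial_i\partial_j\varphi_t$, evaluated at $x'$, is
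$$-\int\partial_i\varphi(y)\,\partial_{y_j}\big\{\eta_t(x'-y)(A^{ij}(y)-A^{ij}(x'))\big\}\,dy=O(1).$$
Also $(A^{ij}_t-A^{ij})\partial_i\partial_j\varphi_t=O(1)$. With (2.1), we obtain
$$\sum_{i,j}\int\partial_i\partial_j\varphi_t\,A_t^{ij}v\cdot v\ge-(\kappa+Cr)[v]^2.\tag{4.6}$$

### The uniform estimate

Let $u=a+dx^n\wedge b\in Y_{t,r}$. Integration along vertical lines gives $\|u\|\le2r\|\partial_nu\|$.

Let $\theta^1,\dots,\theta^n$ be the $g_t$-orthonormal coframe obtained from $dx^1,\dots,dx^n$ by Gram–Schmidt. Define
$$V_J^i=\langle dx^i\vee u,\theta^J\rangle_{g_t}.\tag{4.7}$$
These fields are tangent to $\partial\Omega_t$, because $V_J\cdot\partial\rho=\langle d\rho\vee u,\theta^J\rangle_{g_t}=0$ there.

Let $a_t$ be the $g_t$-orthogonal projection of $u$ onto horizontal forms. Since $\theta^1,\dots,\theta^m$ are horizontal,
$$\sum_{J\not\ni n}V_J^iV_J^j=\langle dx^i\vee a_t,dx^j\vee a_t\rangle_{g_t}\qquad(i,j\le m).$$
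Thus (4.1) and (4.6) give
$$\sum_{J\not\ni n}\int N(V_J)\ge-(\kappa+Cr)[a_t]^2.\tag{4.8}$$

On $B_r\cap\Omega_t$ we have $|g_t-I|\le Cr$ and $|\partial g_t|\le C$. Consequently
$$\|\partial(V_J-U_J)\|+\|\partial(a_t-a)\|+\|D_tu-D_0u\|\le Cr\|\partial u\|.$$
Put $E=\|\partial a\|^2+\|D_0a\|^2$. By (4.4), $2[a]^2\le\Lambda E$ and $[a_t-a]\le Cr\|\partial u\|$. So (4.8) implies
$$\sum_{J\not\ni n}\int N(U_J)\ge-\tfrac12\kappa\Lambda E-Cr\|\partial u\|^2.$$
Integrating (4.3), we find
$$(1-\tfrac12\kappa\Lambda)E\le2E^{1/2}\|D_0u\|+Cr\|\partial u\|^2.$$
Since $\kappa\Lambda<2$, this gives $E\le C\|D_0u\|^2+Cr\|\partial u\|^2$. By (4.5), $\|\partial b\|\le C(\|D_0u\|+E^{1/2})$. Therefore
$$\|\partial u\|^2\le C\|D_tu\|^2+Cr\|\partial u\|^2 .$$

Fix $r$ small enough to absorb the last term. Then $\|\partial u\|\le C\|D_tu\|$ on $Y_{t,r}$, uniformly in $t<r$.

Lemma 2 and weak compactness now show that every $k$-form $u\in X^2$ supported in $B_{r/2}$ lies in $H^1$, with $\|\partial u\|\le C\|Du\|$. Cutoffs, interior elliptic regularity and a partition of unity complete the proof. $\square$

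## 5. Proof of Theorem B(1)

Work in an admissible chart, with the notation of Section 3. Below, $o(1)$ tends to $0$ as $r\to0$, uniformly in $t<r$.

Let $u\in Y_{t,r}$. The function $G_t=|\partial g_t|$ is bounded by an average of translates of $|\partial g|$. Extend the coefficients of $u$ by vertical reflection across the graph of $\varphi_t$, and apply form-smallness to their translates. Minkowski's inequality gives $\|G_tu\|\le C\varepsilon\|\partial u\|+C_\varepsilon\|u\|$. Since $\|u\|\le2r\|\partial u\|$,
$$\|G_tu\|\le o(1)\|\partial u\|.\tag{5.1}$$
In particular, $\|\partial u\|$ and $\|\nabla_tu\|_t$ are comparable for small $r$.

Put $W_J=(\det g_t)^{1/4}V_J$, with $V_J$ as in (4.7). The expression $N$ is invariant under linear changes of coordinates. So (4.2), with the metric frozen at a point, gives
$$\sum_JN(W_J)=\sqrt{\det g_t}\,\big(|D_tu|_{g_t}^2-|\nabla_tu|_{g_t}^2\big)+O\big(G_t|u||\partial u|+G_t^2|u|^2\big).\tag{5.2}$$
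The error collects the terms in which a derivative falls on the metric.

Since $\kappa(\varphi)=0$, averaging over translates gives $\int\partial^2\varphi_t(v,v)\ge-o(1)[v]^2$ for $v\in C_c^\infty(B_r';\mathbb R^m)$. By (4.1), (4.4) and (5.1),
$$\int N(W_J)\ge-o(1)\|\partial W_J\|^2\ge-o(1)\|\partial u\|^2.$$
Integrate (5.2). Given $\varepsilon>0$, we obtain an $r>0$ such that
$$\|\nabla_tu\|_t\le(1+\varepsilon)\|D_tu\|_t\qquad(u\in Y_{t,r},\ t<r).$$

Apply this to the forms $z_t$ of Lemma 2. They are bounded in $H^1(\Omega_t)$, so their limit $u$ lies in $H^1(\Omega)$. The Christoffel symbols converge in $L^2_{\rm loc}(\Omega)$, so $\nabla_tz_t\rightharpoonup\nabla u$. Hence $\|\nabla u\|\le(1+\varepsilon)\|Du\|$ for every $u\in X^2$ supported in $B_{r/2}$. Here we have summed the squared inequalities over degrees and over real and imaginary parts.

At interior points the same proof works with no boundary term.

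Finally, take a finite Lipschitz partition $\sum\chi_j^2=1$ subordinate to these neighbourhoods. Then
$$\sum_j|\nabla(\chi_ju)|^2=|\nabla u|^2+\sum_j|d\chi_j|^2|u|^2,$$
and the same identity holds with $D$ in place of $\nabla$. This gives (1.2). $\square$

## 6. Proof of Theorem B(2) and B(3)

We return to $\Omega\subset M$. The curvature hypothesis now enters only through B(1).

Balls are taken in a fixed smooth metric, are centred in $\Omega$, and are intersected with $\Omega$. Their radii $r$ are at most a fixed multiple of the diameter, so $|B|\approx r^n$. We write $\langle f\rangle_B$ for the mean of $f$ over $B$.

We use the following product rule. If $u\in X^2$, if $h\in H^1\cap L^\infty$ is real, and if $|dh||u|\in L^2$, then $hu\in X^2$ and $D(hu)=hDu+c(dh)u$. To verify the boundary condition, test $u$ against $h\phi$ with $\phi$ and $d\phi$ bounded.

**Lemma 4.** *Let $w\in L^2$ and $\zeta\in\mathbb C$ with $|\zeta|\le1$. Suppose that $\chi w\in X^2$ and $(D+\zeta)(\chi w)=c(d\chi)w$ for every real Lipschitz $\chi$ vanishing outside $2B$. Then for every $2<q<\infty$,*
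$$\langle|w|^q\rangle_B^{1/q}\le C_q\langle|w|^2\rangle_{2B}^{1/2}.\tag{6.1}$$

*Proof.* Take concentric balls $B\subset B_1\subset B_2\subset\frac32B$, where the radii of $B_1$ and $B_2$ differ by a fixed multiple of $r$. Choose $0\le\chi\le1$ equal to $1$ on $B_1$ and $0$ outside $B_2$, with $|d\chi|\le C/r$. By B(1), $w$ agrees on $B_2$ with an element of $H^1(\Omega)$.

For $s\ge1$ and $K>1$ put
$$h=\big(\min(K,\max(|w|,1/K))\big)^{s-1},\qquad z=\chi hw .$$
Then $z\in X^2$, and $|dh||w|\le(1-\frac1s)\,|d(h|w|)|$ almost everywhere. The product rule and Kato's inequality $|d|z||\le|\nabla z|$ give
$$|Dz|\le(1-\tfrac1s)|\nabla z|+(\chi+2|d\chi|)\,h|w|.$$
Apply (1.2) with $(1+\varepsilon)(1-\frac1s)<1$ and absorb the gradient term. We obtain
$$\|z\|_{H^1}\le C_sr^{-1}\|hw\|_{L^2(B_2)}.$$
Put $\sigma=n/(n-1)$. The embedding $W^{1,1}(\Omega)\subset L^\sigma(\Omega)$ gives $\||z|^2\|_\sigma\le C\|z\|\|z\|_{H^1}$. Letting $K\to\infty$, we get
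$$\langle|w|^{2s\sigma}\rangle_{B_1}^{1/\sigma}\le C_s\langle|w|^{2s}\rangle_{B_2}.$$
Finitely many iterations, with $s=1,\sigma,\sigma^2,\dots$, prove (6.1). $\square$

The next lemma is due to Shen [S]. We include the proof in our setting.

**Lemma 5.** *Let $T$ be a bounded linear operator between $L^2$ spaces of sections over $\Omega$. Suppose $w=Tf$ satisfies (6.1) whenever $f=0$ on $2B$. Then $T$ is bounded on $L^s$ for $2<s<q$.*

*Proof.* Let $\mathcal M$ be the uncentred maximal operator. Put $F=|Tf|^2$ and $O_\lambda=\{\mathcal MF>\lambda\}$. For $\lambda>\lambda_0=C\|f\|^2$ we have $O_\lambda\ne\Omega$. By Vitali's lemma, $O_\lambda$ is covered by balls $B_j$ that meet $\Omega\setminus O_\lambda$ and satisfy $\sum|B_j|\le C|O_\lambda|$.

It follows that $\langle F\rangle_{4B_j}\le\lambda$. For large $A$, it also follows that
$$O_{A\lambda}\cap B_j\subset\{\mathcal M(F1_{2B_j})>A\lambda\}.$$

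Let $0<\gamma<1$, and suppose $B_j$ contains a point where $\mathcal M|f|^2\le\gamma\lambda$. Put $f_1=f1_{4B_j}$. Then $\|Tf_1\|^2\le C\gamma\lambda|B_j|$, and (6.1) gives $\int_{2B_j}|T(f-f_1)|^q\le C\lambda^{q/2}|B_j|$. The weak type bounds for $\mathcal M$, summed over $j$, yield
$$|O_{A\lambda}|\le C(\gamma+A^{-q/2})|O_\lambda|+|\{\mathcal M|f|^2>\gamma\lambda\}|.$$
Choose $A$ and then $\gamma$ so that $CA^{s/2}(\gamma+A^{-q/2})\le\frac12$. Integrate against $\lambda^{s/2-1}d\lambda$ over $(\lambda_0,K)$, absorb, and let $K\to\infty$. This gives $\|Tf\|_s\le C\|f\|_s$. $\square$

### Resolvent bounds

Let $\nabla^0$ be a fixed smooth connection, and put $Zu=(u,\nabla^0u,du,\delta u)$. By B(1), $Z(D-i)^{-1}$ is bounded on $L^2$. Let $T$ be its adjoint. Then $w=Tf$ satisfies
$$(w,(D-i)\phi)=(f,Z\phi)\qquad(\phi\in X^2).$$
Suppose $f=0$ on $2B$, and replace $\phi$ by $\chi\phi$ with $\chi$ as in Lemma 4. The right side vanishes, so
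$$(\chi w,(D-i)\phi)=(c(d\chi)w,\phi).$$
By self-adjointness, $\chi w\in X^2$ and $(D+i)(\chi w)=c(d\chi)w$.

Lemmas 4 and 5 show that $T$ is bounded on $L^s$ for all $2<s<\infty$. The same argument applies with $-i$ in place of $i$. By duality,
$$\|Z(D\pm i)^{-1}f\|_p\le C_p\|f\|_p\qquad(1<p\le2,\ f\in L^2).\tag{6.2}$$

Let $R=(D^2+1)^{-1}$. Both $R$ and $DR$ are linear combinations of $(D\pm i)^{-1}$. So by (6.2), the operators
$$R,\quad dR,\quad\delta R,\quad d\delta R=dDR,\quad\delta dR=\delta DR\tag{6.3}$$
are bounded on $L^p$ for $1<p\le2$. Since $R$ commutes with $d$ and $\delta$ on their domains, this family is closed under adjoints. Hence all five operators are bounded for $1<p<\infty$. Because $d$ and $\delta$ are closed, the extensions are still given by the formulas (6.3).

### Proof of B(2)

Let $u\in X^p$ with $1<p\le2$, and put $f=(D-i)u$. Choose $f_j\in L^2$ converging to $f$ in $L^p$. By (6.2), the forms $u_j=(D-i)^{-1}f_j$ converge in $W^{1,p}$ to some $u'$ with $\|u'\|_{W^{1,p}}\le C\|f\|_p$.

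Let $h\in L^{p'}$. By the bounds for (6.3), $w=(D+i)^{-1}h=(D-i)Rh$ belongs to $X^{p'}$. Therefore
$$(u,h)=(u,(D+i)w)=(f,w)=\lim(f_j,w)=\lim(u_j,h)=(u',h).$$
Thus $u=u'$. $\square$

### Proof of B(3)

By B(1) and Rellich's theorem, $\mathcal H$ is finite-dimensional. By Lemma 4 with $\zeta=0$, it lies in every $L^q$, $q<\infty$. So the orthogonal projection $P$ onto $\mathcal H$ is bounded on every $L^p$, $1<p<\infty$.

For $p\le2$, $R$ maps $L^p$ into $W^{1,p}$ and is therefore compact on $L^p$. By duality it is compact for $p\ge2$ as well.

On $L^2$, the operators $1-R$ and $P$ are nonnegative and have no common kernel. So $1-R+P$ is injective on $L^p$ for $p\ge2$, and hence invertible by the Fredholm alternative. By duality it is invertible for all $1<p<\infty$. Let $S$ be its inverse. Since $1-R=d\delta R+\delta dR$,
$$f=d(\delta RSf)+\delta(dRSf)+PSf ,$$
and each term depends boundedly on $f$.

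Each of the three spaces in $L^p$ annihilates the other two spaces in $L^{p'}$. Hence, in any decomposition of $0$, each summand annihilates all three spaces in $L^{p'}$. These span $L^{p'}$, so each summand is zero and the sum is direct. $\square$

### Failure for $p>2$

Take a convex polygon with an angle $\beta<\pi$ such that $p(2-\pi/\beta)\ge2$. In polar coordinates at that vertex, put
$$u=\chi\,d\big(r^{\pi/\beta}\cos(\pi\theta/\beta)\big),$$
where $\chi$ is a cutoff equal to $1$ near the vertex. Then $u\in X^p$. But $|\partial u|\approx r^{\pi/\beta-2}$ near the vertex, so $u\notin W^{1,p}$. $\square$

## 7. Proof of Theorem A(2)

Logarithmic domains of the following kind go back to Maz'ya's work on the scalar Dirichlet problem; see [MS, Ch. 14]. We show that one of them attains the threshold in (1.1).

**The domain.** On a small half-disc $Q=\{|z|<r_0,\ \operatorname{Im}z>0\}$ put
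$$\ell(z)=\log(i/z),\qquad F(z)=\int_0^z\ell(\zeta)^{-1/2}d\zeta .$$
Since $\operatorname{Re}F'>0$ on $\overline Q\setminus\{0\}$, the map $F$ is injective on $\overline Q$.

For real $x$, put $\lambda=\log(1/|x|)$, so that $\ell(x)=\lambda+\frac{i\pi}2\operatorname{sgn}x$. Near $0$, the set $F(Q)$ is the epigraph of a function $\varphi$. With $X=\operatorname{Re}F(x)$,
$$\varphi'(X)=-\operatorname{sgn}(x)\tan\Big(\tfrac12\arctan\frac\pi{2\lambda}\Big),\qquad\frac{dX}{dx}\sim\lambda^{-1/2},\qquad X\sim x\lambda^{-1/2}.$$
Thus $\varphi\in C^1$, $\varphi'(0)=0$, $\varphi'$ is absolutely continuous, and
$$\varphi''(X)\sim-\frac{\pi}{4|X|\log^2|X|}\qquad(X\to0).\tag{7.1}$$

Complete this graph to a bounded planar domain whose boundary is smooth away from $0$. Use $(x_1,x_n)$ as coordinates in the plane. Let $\Omega$ be the product of this domain with a flat torus in the variables $x_2,\dots,x_{n-1}$. We regard $\Omega$ as a subset of a flat $n$-torus. At smooth boundary points, tangent charts give $L=\kappa_k=0$.

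**The bound $\kappa_k\le2$.** The function $h=\operatorname{Re}\ell^{1/2}$ is positive and harmonic in $Q$. On the real axis,
$$-\frac{\partial_yh}{h}=-\frac{\operatorname{Im}\ell^{-1/2}}{2x\operatorname{Re}\ell^{1/2}}\sim\frac{\pi}{8|x|\log^2|x|}.\tag{7.2}$$
Let $V$ be real and smooth on $\overline Q$, and zero near the circular arc. Then
$$\int_Q|\partial V|^2\ge\int_Q\partial(V^2/h)\cdot\partial h=\int_{-r_0}^{r_0}\Big(-\frac{\partial_yh}h\Big)V^2dx.\tag{7.3}$$
In the integration by parts, a semicircle of radius $\rho$ around $0$ contributes $O(1/|\log\rho|)$, which tends to $0$.

Given $v\in C_c^\infty(-r,r)$ with $r$ small, take $V=\chi\,e^{-y\sqrt{1-\partial_x^2}}v$. Here $\chi$ is a fixed cutoff equal to $1$ near $0$. Plancherel's theorem and (2.1) give
$$\|\partial V\|\le[v]+C\|v\|\le(1+C\sqrt r)[v].$$
Combining (7.1)–(7.3), we obtain
$$-\int\varphi''v^2\le(2+o(1))[v]^2\qquad(r\to0).$$
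On the product domain, $\mathcal K_k(a)=\int\varphi''(x_1)|\iota_1a|^2dx'$. Apply the last inequality in $x_1$, integrate in the other variables, and use $|\xi_1|\le|\xi|$. This gives $\kappa_k\le2$ at the singular points, where also $L=0$.

**Failure of (G$_k$).** Let $f=\operatorname{Re}F^{-1}$. By conformal invariance of the Dirichlet integral, $f$ is an $H^1$ harmonic function that satisfies the weak Neumann condition near $0$. Hence, for a cutoff $\chi$ equal to $1$ near $0$,
$$u=\chi\,df\wedge dx^2\wedge\dots\wedge dx^k\in X^2 .$$
For $k=1$ this means $u=\chi\,df$. On the other hand, for every smaller half-disc $Q'$,
$$\int_{F(Q')}|(F^{-1})''|^2=\int_{Q'}|(1/F')'|^2=\int_{Q'}\frac{dx\,dy}{4|z|^2|\ell(z)|}=\infty .$$
So $u\notin H^1$. $\square$
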